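# Spurious local minima at every controller order in $H_\infty$ output-feedback policy optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Full-order LQG policy optimization has no suboptimal local minima. We show that the corresponding statement for $H_\infty$ control is false, and that neither adding controller states nor perturbing the plant repairs it. There is an open set of plants, each of which has suboptimal local minima at every controller order. These minima trap the subgradient method from an open set of initial controllers. For minimal controllers, we determine exactly the plant dimensions in which suboptimal local minima occur. We also disprove the conjecture of Tang and Zheng that degenerate controllers have measure zero.

## 1. Problem and results

Consider a plant with $n$ states, $m$ controls and $p$ measurements,
$$\dot x=Ax+B_1d+Bu,\qquad z=C_1x+D_{11}d+D_{12}u,\qquad y=Cx+D_{21}d .$$
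A controller $K=(A_K,B_K,C_K,D_K)$ of order $q$ is
$$\dot\xi=A_K\xi+B_Ky,\qquad u=C_K\xi+D_Ky .$$
It is *minimal* if it is controllable and observable. For internally stabilizing $K$, let $T_K$ be the closed-loop map $d\mapsto z$, and put $J(K)=\|T_K\|_\infty$.

Let $J^*$ be the infimum of $J$ over all orders. It equals the infimum over any fixed order $q\ge n$ [10]. A local minimizer of $J$ over the controller matrices of a fixed order is *spurious* if its cost exceeds $J^*$.

We call a plant *standard* if it has the form studied in [4]: $d=(w,v)$ and
$$\dot x=Ax+Bu+W^{1/2}w,\qquad y=Cx+V^{1/2}v,\qquad z=(Q^{1/2}x,\,R^{1/2}u).$$
Here $R,V\succ0$, the pairs $(A,B)$ and $(A,W^{1/2})$ are controllable, and $(C,A)$ and $(Q^{1/2},A)$ are observable. After rescaling $u$ and $y$, we take $R=I$ and $V=I$.

For the closed-loop state $\chi=(x,\xi)$, define a quadratic form in $(\chi,d)$ by
$$\mathcal D_{K,P,\gamma}=2\chi^\top P\dot\chi+|z|^2-\gamma^2|d|^2 .$$
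A *storage matrix* for $K$ is a matrix $P\succ0$ with $\mathcal D_{K,P,J(K)}\le0$. A stabilizing controller of order $n$ is *nondegenerate* if it has a storage matrix with $P_{12}$ invertible, and *degenerate* otherwise [3].

### Best previous results

For LQG, minimal full-order stationary points are optimal [8]. Li, Li, Ni and Zhang [1] gave a frequency-domain certificate that is necessary and sufficient for optimality. Building on it, Zheng and Tang [2] proved that every nonminimal local minimizer is optimal. Hence full-order LQG has no spurious local minima.

For $H_\infty$ control, the following is known.

- With state feedback, all Clarke stationary points are optimal (Guo and Hu [6]).
- With full-order output feedback, strict sublevel sets have at most two path components (Hu and Zheng [7]).
- Nondegenerate Clarke stationary points are optimal (Tang and Zheng [3]; Zheng, Pai and Tang [4]). Soleymani and Jaillet [5] made this quantitative.

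These results leave open whether spurious local minima exist among degenerate controllers. Tang and Zheng [3] conjectured that degenerate controllers have measure zero.

### New results

**Theorem 1.** For every $n\ge2$ there is an open set of plants with $n$ states, $m=1$ and $p=n$, containing a standard plant, with the following property. Each plant in the set has a static gain $D$ of cost $\gamma>J^*$ such that, for every $q\ge1$ and every controllable pair $(A_h,b)$ with $A_h\in\mathbb R^{q\times q}$ Hurwitz and $b\in\mathbb R^q$, the controller $\bar K=(A_h,\,be_1^\top,\,0,\,D)$ satisfies (a) and (b).

**(a)** $\bar K$ is a spurious local minimizer. More precisely, $J(\bar K)=\gamma$, and for some $c>0$ and all $K$ near $\bar K$,
$$J(K)\ge\gamma+c\,|(C_K,\,D_K-D)| . \tag{1}$$

**(b)** There is $\varepsilon>0$ such that every subgradient sequence $K_{i+1}=K_i-t_iG_i$, with $G_i\in\partial J(K_i)$, $t_i\ge0$, $\sum t_i^2\le\varepsilon^2$ and $|K_0-\bar K|\le\varepsilon$, has $J(K_i)\ge\gamma$ for all $i$.

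If the open set need not contain a standard plant, it can be chosen so that $J^*/\gamma$ is below any prescribed positive number.

**Theorem 2.** Fix $1\le m,p\le n$, and consider standard plants with $\operatorname{rank}B=m$ and $\operatorname{rank}C=p$.

**(a)** If $\min(m,p)=1$ or $\max(m,p)=n$, then for every such plant, every minimal local minimizer of order $q\ge n$ is globally optimal.

**(b)** In all remaining dimensions, some such plant has a minimal spurious local minimizer of every order $q\ge n$.

**Theorem 3.** There is a standard plant with $n=2$ and $m=p=1$ whose degenerate controllers contain a nonempty open set.

Thus both parts of the LQG theorem, the nonminimal case and the minimal case, fail for $H_\infty$ control.

## 2. The frequency-domain certificate

Below, "the axis" is the imaginary axis together with $\infty$, viewed as a circle. "Stable" means proper, real-rational, and without poles in the closed right half-plane.

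Let $m=1$, let $D$ be a stabilizing static gain, and write $u=Dy+e$. Then
$$z=Td+T_{12}e,\qquad y=T_{21}d+Me,$$
where all four maps are stable. By the Youla parameterization, the achievable closed loops are $T+T_{12}\Delta T_{21}$ with $\Delta$ stable. A controller with transfer function $D+\Delta_K$ corresponds to
$$\Delta=(1-\Delta_KM)^{-1}\Delta_K. \tag{2}$$

Call $D$ *flat at level* $\gamma>0$ if, at every point of the axis, $\gamma^2$ is the largest eigenvalue of $T^*T$ and is simple. Let $d(\omega)$ be a corresponding unit eigenvector, and define the smooth function
$$g=\gamma^{-1}\,T_{21}\,d\,d^*\,T^*T_{12}\in\mathbb C^p .$$
Testing against the top singular vectors of $T$ gives, pointwise on the axis,
$$\sigma_{\max}(T+T_{12}\Delta T_{21})\ge\gamma+\operatorname{Re}(\Delta g). \tag{3}$$
Because the top singular value is simple, equality holds up to a uniform error $O(\|\Delta\|_\infty^2)$.

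**The idea taken from [1].** That paper differentiates the LQG cost in a Youla parameter centered at the current controller. The derivative is a transfer function that vanishes exactly at optimal controllers. A hidden controller mode with pole $-\lambda$ detects its value at $\lambda$; see also [9].

Here the corresponding certificate is
$$F_\mu(\lambda)=\int\frac{g(\omega)}{j\omega+\lambda}\,d\mu(\omega),$$
where $\mu$ is a nonzero positive measure on the axis. If $\int g\,d\mu=0$ and $F_\mu\equiv0$, then (3) proves optimality.

The difference from LQG is that $\mu$ is not unique. Different measures can block different perturbations, although no single measure certifies optimality. In Section 3 we construct $n$ measures whose certificates have first entry identically zero. Controller states driven by $y_1$ then cannot give first-order descent.

Inequality (3) is a form of the Kolmogorov criterion. Related ideas are the circular error curves of complex Chebyshev approximation [14] and the sign conditions at real unstable zeros in [15].

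We first show how to prescribe $g$, up to a positive factor.

**Lemma 4.** Let $\nu,\nu_1$ be coprime monic real polynomials of degree $n$, with $\nu$ Hurwitz and $\nu-\nu_1=\beta s^{n-1}+\cdots$, where $\beta>0$. Let $\nu_2,\dots,\nu_p$ be real polynomials of degree less than $n$, and put $H=(\nu_1,\dots,\nu_p)^\top/\nu$. There is a standard plant with $n$ states and $m=1$ for which $D_0=-e_1^\top$ is flat at level $1$, with $g=-H/\rho_0$ for a smooth positive function $\rho_0$.

*Proof.* Take a minimal realization $\nu/\nu_1-1=c(sI-F)^{-1}B$. Since $cB=\beta>0$, we may choose coordinates in which $c=B^\top$. Then $\det(sI-F+BB^\top)=\nu$. For large $\kappa>0$, set
$$W=\kappa I,\qquad A=F-\kappa I,\qquad Q=\kappa I+BB^\top-F-F^\top\succ0 .$$
Let the first row of $C$ be $B^\top$. By controllability, we can choose the other rows $c_i$ so that $-c_i(sI-F+BB^\top)^{-1}B=H_i$.

By construction, $A+A^\top+Q+W=BB^\top$. Hence $A-BB^\top$ has negative definite symmetric part, so $D_0$ is stabilizing.

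Put $u=-y_1+e$. In a sinusoidal steady state, $\operatorname{Re}(x^*\dot x)=0$. Completing squares therefore gives
$$|z|^2-|d|^2=|e|^2-2\operatorname{Re}(\bar v_1e)-\sum_{i\ge2}|v_i|^2-|w-\sqrt\kappa\,x|^2 . \tag{4}$$
This also holds at $\omega=\infty$, where $x=0$.

For $e=0$, the right side is nonpositive. It vanishes exactly when $v_2=\dots=v_p=0$ and $w=\sqrt\kappa\,x$. These conditions give
$$x=-(j\omega I-F+BB^\top)^{-1}Bv_1,\qquad y=Hv_1 .$$
So the top singular value is $1$ and is simple.

Let $d_0$ be this worst-case input with $v_1=1$. Then $T_{21}d_0=H$. Comparing the terms linear in $e$ in (4) gives $(Td_0)^*T_{12}=-1$. Hence $g=-H/|d_0|^2$. ∎

## 3. Proof of Theorem 1

### Two base plants

Choose distinct $\alpha_1,\dots,\alpha_n>0$, put $\nu_1=\prod_i(s-\alpha_i)$, and let $\nu$ be any monic Hurwitz polynomial of degree $n$. By interpolation, choose $\nu_2,\dots,\nu_n$ so that the convex hull of the points
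$$r_i=(H_2(\alpha_i),\dots,H_n(\alpha_i))\in\mathbb R^{n-1},\qquad i=1,\dots,n,$$
contains $0$ in its interior. The hypotheses of Lemma 4 hold. We use two base plants.

- **Plant I** is the standard plant of Lemma 4.
- **Plant II** is $z=d-u$, $y=Hd$, with scalar $d$, realized with $n$ stable states. We take $D_0=0$.

In both cases $D_0$ is flat at level $1$, with $g$ equal to $g_0=-H/\rho_0$. For Plant II, $\rho_0=1$.

For $n=2$, an explicit Plant I is
$$A=\begin{bmatrix}3&-2\\2&-2\end{bmatrix},\quad B=\begin{bmatrix}3\\0\end{bmatrix},\quad C=\begin{bmatrix}3&0\\-1&1\end{bmatrix},\quad Q=\begin{bmatrix}1&0\\0&2\end{bmatrix},\quad W=2I .$$
It has $H=\big((s-1)(s-4),\,3(s-2)\big)^\top/(s+2)^2$, so $r_1=-1/3$ and $r_2=1/6$.

### Step 1: $D_0$ is suboptimal

Each $r_i$ is nonzero, so we can choose stable $\Delta_2,\dots,\Delta_n$ with $\sum_{k\ge2}\Delta_kH_k=1$ at every $\alpha_i$. Then
$$\Delta_1=\Big(1-\sum_{k\ge2}\Delta_kH_k\Big)\Big/H_1$$
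is stable, and $\Delta H\equiv1$.

The Youla parameter $t\Delta$ has cost at most $1-t/\max\rho_0+O(t^2)$. This is less than $1$ for small $t>0$. For Plant II, $t=1$ gives cost $0$. Fix such a controller $K_*$ in each case.

### Step 2: dynamics in the first measurement give no descent

**Lemma 5.** Every function $g$ sufficiently close to $g_0$ in $C^1$ on the axis has the following property. If $\Delta=(\Delta_1,a^\top)$, with $\Delta_1$ stable and $a\in\mathbb R^{n-1}$ constant, and $\operatorname{Re}(\Delta g)\le0$ on the whole axis, then $\Delta=0$.

*Proof.* Write $g=(g_1,g')$. The first entry $g_{0,1}$ of $g_0$ does not vanish on the axis. So $\psi=\arg(g_1/g_{0,1})$ is well defined and small in $C^1$.

By Cauchy–Schwarz, the Fourier coefficients of $\psi$ on the circle are small in $\ell^1$. Hence there is a uniformly small function $\varphi$, analytic in the right half-plane and continuous up to the axis, with $\operatorname{Im}\varphi=\psi$ on the axis. The function
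$$\rho=-H_1e^{\varphi}/g_1$$
is therefore positive and uniformly close to $\rho_0$.

Let $\Pi_i$ be the Poisson measure of $\alpha_i$. The vectors
$$\tilde r_i=-\int\operatorname{Re}(\rho g')\,d\Pi_i$$
are close to the $r_i$. So their convex hull still contains $0$ in its interior.

The analytic function $f=\Delta_1H_1e^\varphi$ vanishes at every $\alpha_i$. Multiplying the hypothesis by $-\rho$ gives
$$\operatorname{Re}f-a^\top\operatorname{Re}(\rho g')\ge0$$
on the axis. Integrating against $\Pi_i$ gives $a^\top\tilde r_i\ge0$ for all $i$, and hence $a=0$.

Now $\operatorname{Re}f\ge0$ on the axis and $f(\alpha_1)=0$. The minimum principle gives $f\equiv0$, so $\Delta_1=0$. ∎

### Step 3: flatness survives every small perturbation of the plant

Let $\theta$ denote all the plant matrices, and let $\theta_0$ be a base plant. For $(\theta,D,\gamma)$ near $(\theta_0,D_0,1)$, put $\ell(s)=\det(sI-A-BDC)$ and
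$$\Phi(s)=\ell(s)\,\ell(-s)\,\det\!\big(\gamma^2I-T(-s)^\top T(s)\big).$$
The matrix inside the determinant has a realization of order $2n$ with characteristic polynomial $\pm\ell(s)\ell(-s)$. Thus $\Phi$ is an even real polynomial of degree at most $2n$. Its $n+1$ coefficients depend smoothly on $\theta$ and on the $n+1$ unknowns $(D,\gamma)$.

For real $\omega$,
$$\Phi(j\omega)=|\ell(j\omega)|^2\prod_k(\gamma^2-\sigma_k^2),$$
where the $\sigma_k^2$ are the eigenvalues of $T^*T$. At the base point $\Phi\equiv0$. Its derivative there in the direction $(\delta D,\delta\gamma)$ is a positive function of $\omega$ times
$$\delta\gamma-\operatorname{Re}(\delta D\,g_0).$$
Suppose this vanishes identically. Then Lemma 5 applies to $\delta D$ or to $-\delta D$, so $\delta D=0$ and $\delta\gamma=0$. The derivative in $(D,\gamma)$ is therefore invertible.

The implicit function theorem gives smooth functions $D(\theta),\gamma(\theta)$ with $\Phi\equiv0$. So $\gamma(\theta)^2$ is an eigenvalue of $T^*T$ on the whole axis. At the base point the top eigenvalue is uniformly separated from the others. Hence, for $\theta$ near $\theta_0$, the gain $D(\theta)$ is flat at level $\gamma(\theta)$, and its function $g$ is $C^1$-close to $g_0$.

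Take an open neighborhood of $\theta_0$ on which these statements and Lemma 5 hold, and on which $K_*$ is stabilizing with cost below $\gamma(\theta)$. This neighborhood does not depend on $q$. For Plant II, shrinking it makes $J(K_*)/\gamma(\theta)$ as small as we wish.

### Step 4: proof of (a)

Fix a plant in this neighborhood. Split the controller parameters into
$$k=(A_K,B_K),\qquad h=(C_K,D_K-D).$$
Near $\bar K$, the function $\Delta_K=D_K-D+C_K(sI-A_K)^{-1}B_K$ is stable and linear in $h$. By (2) and (3),
$$J(K)\ge\gamma+\max_\omega\operatorname{Re}(\Delta_Kg)-O(|h|^2),$$
uniformly for $k$ near $\bar k=(A_h,be_1^\top)$.

At $k=\bar k$, only the first entry of $\Delta_K$ can be nonconstant. Since $(A_h,b)$ is controllable, $\Delta_K\ne0$ whenever $h\neq0$. Lemma 5 shows that the maximum is positive on the sphere $|h|=1$.

By compactness, continuity and homogeneity, there is $c>0$ such that the maximum is at least $2c|h|$ for all $k$ near $\bar k$. This proves (1). Finally, $T_{\bar K}=T$, so $J(\bar K)=\gamma>J^*$.

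### Step 5: proof of (b)

Near $\bar K$, the map $K\mapsto T_K\in H_\infty$ is smooth, and $T_K=T$ whenever $h=0$. By the chain rule [12, Theorem 2.3.10], each $G\in\partial J(K)$ is the derivative of this map composed with a real linear functional $\Lambda$, where $\|\Lambda\|\le1$ and $\Lambda(T_K)=J(K)$.

Write $G=(G_k,G_h)$. On a small ball around $\bar K$, there is therefore a constant $L$ such that $|G|\le L$, $|G_k|\le L|h|$, and
$$\langle G_h,h\rangle\ge\Lambda(T_K-T)-L|h|^2\ge J(K)-\gamma-L|h|^2\ge\tfrac c2|h| .$$
While the iterates remain in the ball,
$$|h_{i+1}|^2\le|h_i|^2-c\,t_i|h_i|+L^2t_i^2 .$$
Summing gives
$$|h_{i+1}|^2+c\sum_{l\le i}t_l|h_l|\le(1+L^2)\varepsilon^2 .$$
It follows that $|k_{i+1}-k_0|\le L(1+L^2)\varepsilon^2/c$. For small $\varepsilon$, induction shows that the iterates never leave the ball. Now (1) gives (b). ∎

## 4. Proof of Theorem 2(b)

Apply Lemma 4 with $p=1$ and $H=(s+1)^2/(s+9)^2$. Call the resulting two-state plant $\Sigma_1$. The gain $-1$ has cost $1$. Since $1/H$ is stable, the argument of Step 1 shows that $J^*<1$.

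**Lemma 6.** Let $A_h$ be a Hurwitz matrix of any size whose eigenvalues satisfy
$$\sum_i\frac1{|\operatorname{Re}\lambda_i|}<\frac1{12}. \tag{5}$$
Then $(A_h,0,0,-1)$ is a local minimizer for $\Sigma_1$.

*Proof.* Let $K$ be close to this controller. Then $A_K$ is Hurwitz and satisfies (5). Also $\Delta_K=r(s)/\det(sI-A_K)$, for a polynomial $r$, and $\|\Delta_K\|_\infty$ is small. Define $\Delta$ by (2).

Suppose that $J(K)<1$. By (3), $\operatorname{Re}(\Delta H)>0$ on the axis, and hence on the closed right half-plane. So $r$ has no zeros there.

Follow arguments continuously as $\omega$ increases from $0$ to $3$.

- The argument of $r(j\omega)$ does not decrease.
- The argument of $\det(j\omega I-A_K)$ increases by less than $1/4$, because $\frac{d}{d\omega}\arg(j\omega-\lambda)\le1/|\operatorname{Re}\lambda|$.
- The argument of $1-\Delta_KM$ changes by less than $0.01$ if $K$ is close enough.
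- The argument of $H$ increases by $2\arctan(4/3)>1.85$.

Thus the argument of $\Delta H$ increases by more than $1.59>\pi/2$. This is impossible, since $(\Delta H)(0)$ is real and positive and $\operatorname{Re}(\Delta H)>0$ throughout. ∎

Now let $2\le m,p\le n-1$. Construct a standard plant $\Sigma_2$ with $n-2$ states, $m-1$ controls, $p-1$ measurements and identity weights, as follows. Its state matrix is diagonal, with distinct entries at most $-30n$. Its input matrix has full column rank and a first column of ones. Its output matrix has full row rank and a first row of ones. Its open-loop cost is at most $1/(30n)$.

The direct sum $\Sigma_1\oplus\Sigma_2$ is standard, has the required ranks, and has $J^*<1$.

Given $q\ge n$, let $A_h$ be a $q\times q$ diagonal matrix with distinct entries at most $-30q$. For $\Sigma_2$, take the controller $K_2=(A_h,\epsilon\mathbf 1,\epsilon\mathbf 1,0)$, where $\mathbf 1$ denotes all-ones matrices. It is minimal for $\epsilon>0$.

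For small $\epsilon$, the controller $K_2$ stabilizes $\Sigma_2$ with cost below $1$. Its closed-loop state matrix $A_2$ satisfies (5), because at $\epsilon=0$ the sum in (5) is below $1/15$. Hence $\bar K=\operatorname{diag}(-1,K_2)$ is a minimal controller of order $q$ and cost $1$.

Let $K$ be any controller near $\bar K$, not necessarily block diagonal. Set the disturbance of $\Sigma_2$ to zero, and absorb $\Sigma_2$ into $K$. This gives a controller for $\Sigma_1$ close to $(A_2,0,0,-1)$. By Lemma 6 its cost is at least $1$. Its closed loop is a sub-block of $T_K$, so $J(K)\ge1$. ∎

## 5. Proof of Theorem 2(a)

For a standard plant, define the matrix-convex functions
$$\mathcal R_1(Y)=A^\top Y+YA+Q+\gamma^{-2}YWY-\gamma^2C^\top C,$$
$$\mathcal R_2(X)=AX+XA^\top+XQX+\gamma^{-2}W-BB^\top .$$
We use three classical facts.

- **(F1)** $K$ is stabilizing with $J(K)<\gamma$ if and only if $\mathcal D_{K,P,\gamma}$ is negative definite for some $P\succ0$ [10].
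- **(F2)** If $K$ is stabilizing and $\mathcal D_{K,P,\gamma}\le0$ for some $P\succ0$, then $J(K)\le\gamma$. If the closed loop is stable and minimal, then $K$ has a storage matrix [11, §2.7.3].
- **(F3)** For a fixed $P\succ0$, some $K$ makes $\mathcal D_{K,P,\gamma}$ negative definite if and only if $\mathcal R_1(P_{11})\prec0$ and $\mathcal R_2((P^{-1})_{11})\prec0$. This is the elimination step of [10].

Let $K$ be a minimal local minimizer of order $q\ge n$, and put $\gamma=J(K)$. We may assume $\gamma>0$.

The closed loop is minimal. Indeed, suppose a left eigenvector $(\lambda,\eta)$ of its state matrix annihilates its input matrix. Then $W^{1/2}\lambda=0$ and $D_K^\top B^\top\lambda+B_K^\top\eta=0$. The eigenvector equation and controllability of $(A,W^{1/2})$ force $\lambda=0$. Controllability of $(A_K,B_K)$ then forces $\eta=0$. Observability is dual.

So $K$ has a storage matrix. After a change of controller coordinates, it has the form
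$$P=\begin{bmatrix}Y&N^\top\\N&I_q\end{bmatrix}.$$

**Lemma 7.** If $\ker C\cap\ker(B^\top Y)\cap\ker N=\{0\}$, then $J(K)=J^*$.

*Proof.* Suppose that $J^*<\gamma$. We construct better controllers converging to $K$.

*Moving the storage matrix.* Let $X=(P^{-1})_{11}=(Y-N^\top N)^{-1}$. In the inequality $\mathcal D\le0$, set $\xi=0$ and $v=-Cx$, and maximize over $w$. This gives $\mathcal R_1(Y)\preceq0$. Next set $\xi=-Nx$ and $v=0$, maximize over $w$, and complete the square in $u$. This gives $\mathcal R_2(X)\preceq0$.

By (F1) and (F3), there are $Y_*\succeq X_*^{-1}\succ0$ satisfying both inequalities strictly. For $0<t<1$, put
$$Y_t=(1-t)Y+tY_*,\qquad X_t=(1-t)X+tX_* .$$
By convexity, $Y_t\succeq X_t^{-1}$, and both inequalities are strict. They remain strict at some level $\gamma_t\in(\gamma-t,\gamma)$.

Since $q\ge n$, the polar decomposition gives $N=O(Y-X^{-1})^{1/2}$ with $O^\top O=I_n$. Define $P_t$ by replacing $Y$ with $Y_t$ and $N$ with $O(Y_t-X_t^{-1})^{1/2}$. Then $P_t\succ0$, $(P_t^{-1})_{11}=X_t$, and $P_t\to P$ as $t\to0$.

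By (F3), some controller satisfies $\mathcal D\le0$ for $(P_t,\gamma_t)$. It remains to choose one close to $K$.

*Following with the controller.* Substitute $v=y-Cx$, treat $\pi=(y,\xi,u,\dot\xi)$ as a free variable, and maximize $\mathcal D$ over $w$. The result is
$$-x^\top Sx+2\pi^\top Ex+|u|^2-\gamma^2|y|^2+2\xi^\top\xi',$$
where
$$S=-\mathcal R_1(Y)\succeq0,\qquad \xi'=\dot\xi+NBu+\tfrac1{2\gamma^2}NWN^\top\xi,$$
$$Ex=\big(\gamma^2Cx,\ N(A+\gamma^{-2}WY)x,\ B^\top Yx,\ Nx\big).$$
By hypothesis, $E$ is injective. In the coordinates
$$\pi_+=\big(u,\tfrac{\xi+\xi'}{\sqrt2}\big),\qquad\pi_-=\big(\gamma y,\tfrac{\xi-\xi'}{\sqrt2}\big),$$
the form becomes
$$-x^\top Sx+2\pi_+^\top E_+x+2\pi_-^\top E_-x+|\pi_+|^2-|\pi_-|^2, \tag{6}$$
with $\ker E_+\cap\ker E_-=\{0\}$.

Call a $(p+q)$-dimensional subspace of $\pi$-space *admissible* if (6) is nonpositive on it for every $x$. A controller satisfies $\mathcal D\le0$ exactly when its graph is admissible. Taking $x=0$ shows that each admissible subspace has the form $\pi_+=U\pi_-$.

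Put $\Gamma=S+E_+^\top E_+$. By a Schur complement, admissibility is equivalent to
$$\begin{bmatrix}\Gamma&-E_-^\top&E_+^\top\\-E_-&I&U^\top\\E_+&U&I\end{bmatrix}\succeq0 . \tag{7}$$
The graph of $K$ is admissible, so $\Gamma\succeq E_-^\top E_-$. Also $\Gamma\succeq E_+^\top E_+$. Hence $\Gamma\succ0$.

Take the Schur complement of $\Gamma$ in (7). Whenever (7) is feasible, its solutions are exactly
$$U=-E_+\Gamma^{-1}E_-^\top+(I-E_+\Gamma^{-1}E_+^\top)^{1/2}\,Z\,(I-E_-\Gamma^{-1}E_-^\top)^{1/2},\qquad\|Z\|\le1 .$$
This is the completion formula of [13].

Choose $Z$ to represent the graph of $K$, and use the same $Z$ for $(P_t,\gamma_t)$. There (7) is feasible, and $\Gamma\succ0$ for small $t$. The resulting admissible subspaces converge to the graph of $K$. For small $t$ they are therefore graphs of stabilizing controllers $K_t\to K$.

By (F2), $J(K_t)\le\gamma_t<\gamma$. This contradicts local minimality. ∎

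If $\max(m,p)=n$, then $C$ or $B^\top Y$ is injective, and Lemma 7 finishes the proof.

For the remaining case, transposing the plant and the controller lets us assume $p=1$. Lemma 7 applies if $N$ is square and invertible. Otherwise, since $q\ge n$, there is a real vector $f\ne0$ with $N^\top f=0$.

**The stationarity condition.** Call $d\neq0$ a *worst-case input* at $\omega\in[0,\infty]$ if $z=T_K(j\omega)d$ satisfies $|z|=\gamma|d|$. Let $b=(y,\xi)$ be its steady-state response. Let $T_e$ be the closed-loop map to $z$ from a signal added to $(u,\dot\xi)$, and put $a=T_e(j\omega)^*z$. Both $a$ and $b$ are linear in $d$.

The gradient of $|T_K(j\omega)d|^2$ with respect to $\left[\begin{smallmatrix}D_K&C_K\\B_K&A_K\end{smallmatrix}\right]$ is $2\operatorname{Re}(ab^*)$. The function $J^2$ is the maximum of these smooth functions over a compact set of pairs $(\omega,d)$. Local minimality therefore gives finitely many worst-case pairs $(\omega_k,d_k)$ and weights $\mu_k>0$ with
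$$\sum_k\mu_k\operatorname{Re}(a_kb_k^*)=0 \tag{8}$$
[12, §2.8]. At $\omega_k\in\{0,\infty\}$ we may take $d_k$ real, by splitting it into real and imaginary parts.

**Few frequencies occur.** At a finite frequency, add a signal $e$ to $\dot\xi$. In steady state,
$$|z|^2-\gamma^2|d|^2=\mathcal D(\chi,d)+2\operatorname{Re}\big((Nx+\xi)^*e\big),$$
where $\mathcal D$ is extended as a Hermitian form. For a worst-case input, $\mathcal D$ attains its maximum $0$ at $e=0$, so that term is $O(|e|^2)$. Hence the lower block of $a$ is $Nx+\xi$.

Multiply the lower right block of (8) by $f^\top$ and $f$. Since $f^\top N=0$, and $\xi_k=0$ at $\omega_k=\infty$, we get
$$\sum_k\mu_k|f^\top\xi_k|^2=0. \tag{9}$$

Assume for now that every $b_k\ne0$. Define
$$\beta(s)=\big(\det(sI-A_K),\ \operatorname{adj}(sI-A_K)B_K\big),\qquad\beta(\infty)=(1,0).$$
By controllability, the entries of $\beta$ form a basis of the polynomials of degree at most $q$. Moreover $b_k=\tau_k\beta(j\omega_k)$ with $\tau_k\neq0$.

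By (9), all finite points $\pm j\omega_k$ are roots of $f^\top\operatorname{adj}(sI-A_K)B_K$. This is a nonzero polynomial of degree at most $q-1$. So at most $q$ points of the axis occur, counting $\infty$. The vectors $\beta$ at these points are linearly independent.

**One frequency certifies optimality.** By this independence, (8) separates by frequency:
$$\sum_{k:\ \omega_k=\omega_1}\mu_k\bar\tau_ka_k=0 .$$
Thus the input $d=\sum_{k:\,\omega_k=\omega_1}\mu_k\bar\tau_kd_k$ has $a=0$. Its response is $b=\big(\sum_{k:\,\omega_k=\omega_1}\mu_k|\tau_k|^2\big)\beta(j\omega_1)\ne0$, so $d\neq0$. It lies in the top singular subspace, so it is a worst-case input.

In all cases, then, some worst-case input has $b=0$ or $a=0$.

If $b=0$, then $y=u=0$. The same plant response, with zero controller state, is then the steady state under every stabilizing controller. Hence $J^*\ge\gamma$.

If $a=0$, then $\bar z$ is a worst-case input for the transposed closed loop, and its response "$b$" is $T_e^\top\bar z=0$. The same argument gives $J^*\ge\gamma$. ∎

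## 6. Proof of Theorem 3

Take
$$A=-\begin{bmatrix}2&1\\1&2\end{bmatrix},\qquad B=C^\top=\begin{bmatrix}0\\1\end{bmatrix},\qquad Q=W=\begin{bmatrix}2&1\\1&1\end{bmatrix}.$$
This plant is standard and satisfies the assumptions of [3]. Consider the nonempty open set of order-two controllers with $A_K$ Hurwitz and transfer function of $H_\infty$ norm less than $1/2$. They are stabilizing by the small-gain theorem, since $\|(sI-A)^{-1}\|_\infty=1$.

We have $A+A^\top+Q+W=-2BB^\top$. So in every steady state,
$$|z|^2-|d|^2=-2|x_2|^2+2\operatorname{Re}(\bar x_2u)+|u|^2-|v|^2-|w-W^{1/2}x|^2\le2|u|^2-\tfrac12|y|^2\le0 .$$
The constant input $w=W^{1/2}e_1$, $v=0$ gives the equilibrium $\chi_0=(e_1,0)$, with $y=u=0$ and $|z|=|d|$. Hence $J(K)=1$ on the whole open set.

Let $P$ be any storage matrix for such a controller, and let $A_{\rm cl}$ be the closed-loop state matrix. The nonpositive form $\mathcal D_{K,P,1}$ vanishes at this equilibrium, so its gradient in $\chi$ vanishes there:
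$$A_{\rm cl}^\top P\chi_0+(Qe_1,0)=0 .$$
Since $B^\top e_1=0$ and $A^\top e_1=-Qe_1$, we also have $A_{\rm cl}^\top\chi_0+(Qe_1,0)=0$. As $A_{\rm cl}$ is invertible, $P\chi_0=\chi_0$. Therefore $P_{12}^\top e_1=0$, and $K$ is degenerate. ∎

## 7. Scope

The minimizers in Theorem 1 persist under all small perturbations of the plant. They are unobservable, although almost every initial controller in part (b) is minimal. The minimizers in Theorem 2(b) are minimal, but we do not claim that they persist under perturbation.

The degenerate controllers in Theorem 3 are all optimal. That theorem refutes the conjecture as stated in [3]. It does not decide the variant restricted to suboptimal controllers.
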